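\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mask}{\mathsf{M}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\wh}{\widehat}

\title[A short construction of spectral Salem measures]{A short construction of deterministic Salem sets\\ and their spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deterministic Salem sets, Spectral measures, Moran sets, Small-bias spaces}

\begin{document}

\begin{abstract}
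For every $0<s\le d$, Lai, Shi and Xie constructed a deterministic homogeneous Moran set in $\R^d$ that is a Salem set of dimension $s$ and whose equal-weighted measure has an orthonormal basis of exponentials. We give a short, self-contained proof of their theorem, treating all $d$ at once. The digits are given by a closed formula. In place of the Weil bound, we use only that a nonzero polynomial has no more roots than its degree. A single telescoping inequality then yields both the Fourier decay and the completeness of the exponentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $e(t)=e^{-2\pi it}$, and let $\wh\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)$ be the Fourier transform of a Borel probability measure $\mu$ on $\R^d$. The Fourier dimension of $\mu$ is
\[
\dim_F\mu=\sup\Big\{t\in[0,d]:\ \sup_{\xi\in\R^d}(1+|\xi|)^{t/2}|\wh\mu(\xi)|<\infty\Big\}.
\]
For a compact set $K$, one defines $\dim_FK$ as the supremum of $\dim_F\mu$ over the probability measures carried by $K$. It never exceeds the Hausdorff dimension:
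\begin{equation}\label{eq:FH}
\dim_FK\le\dim_HK
\end{equation}
(see \cite[Section 3.6]{Mat15}). When equality holds, $K$ is a {\bf Salem set}. The first examples of fractional dimension were random \cite{Sal51}. Explicit ones were later obtained from Diophantine approximation by Kaufman \cite{Kau81} on the line, by Hambrook \cite{Ham17} in the plane, and by Fraser and Hambrook \cite{FH23} in general.

Lai, Shi and Xie \cite{LSX26} recently found explicit examples of another kind, which also carry an exponential orthonormal basis. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{LSX26}}]\label{thm:main}
Let $d\ge1$ and $0<s\le d$. One can construct deterministically a homogeneous Moran set $K\subset\R^d$ whose Cantor--Moran measure $\mu$ is singular, is spectral, and satisfies $\dim_F\mu=\dim_HK=s$. In particular, $K$ is a Salem set.
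\end{theorem}

Their proof rests on the Weil bound for character sums. Another proof is due to Fu, Wang and Zhu \cite{FWZ26}, who also obtain results on lacunary maximal functions that we do not consider. They choose one digit at random in each residue class, show by exponential moment estimates on a grid of frequencies that some choice works, and take the lexicographically first such choice. The proof below keeps the digits explicit, and it needs neither the Weil bound nor a large deviation estimate nor a search over digit sets. Apart from \eqref{eq:FH}, it uses only elementary algebra and analysis.

\subsection{Setup and Moran measures}
Take integers $N_n\ge2$ and finite nonempty digit sets $\B_n\subset\Z^d$, and put $P_0=1$ and $P_n=N_1\cdots N_n$. The {\bf homogeneous Moran set} with these data is
\begin{equation}\label{eq:K}
K=\Big\{\sum_{n=1}^\infty\frac{b_n}{P_n}:\ b_n\in\B_n\Big\}.
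\end{equation}
Our digits will lie in $[0,H(N_n-1)]^d$ for a fixed integer $H$. Since $(N_j-1)/P_j=1/P_{j-1}-1/P_j$, this gives
\begin{equation}\label{eq:tail}
\sum_{j>n}\frac{b_j}{P_j}\in[0,H/P_n]^d\qquad(n\ge0),
\end{equation}
so $K$ is a compact subset of $[0,H]^d$. The {\bf Cantor--Moran measure} $\mu$ is the image, under the series in \eqref{eq:K}, of the product of the uniform probability measures on the sets $\B_n$. Its support is $K$, and
\[
\wh\mu(\xi)=\prod_{n=1}^\infty\Mask_{\B_n}(\xi/P_n),\qquad
\Mask_{\B}(\xi)=\frac1{\#\B}\sum_{b\in\B}e(\xi\cdot b).
\]
We call $\Mask_\B$ the {\bf mask function} of $\B$.

\subsection{Spectral measures}
The measure $\mu$ is {\bf spectral}, with {\bf spectrum} $\Lambda\subset\R^d$, if the functions $e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$. The first singular continuous examples are due to Jorgensen and Pedersen \cite{JP98}. For Moran measures, orthogonality is an algebraic condition on each digit set, and the difficulty lies in completeness. Strichartz \cite{Str00} deduced completeness from a lower bound on the tails of the product defining $\wh\mu$; see also \cite{DHL19}. We use his method, and include the few lines that it takes.

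\subsection{Outline of the proof}
We keep the framework of \cite{LSX26}: each digit set is a complete residue system, and its mask is uniformly close to a power of the Dirichlet mask. The ideas of reading field elements as base-$p$ digits and of correcting a sum of digits by a reduction, and the form of the spectrum, also come from that paper. There are two simplifications.

The first concerns the digits. The sequence $x,x^2,x^3,\dots$ of \cite{LSX26} is replaced by
\[
x,\ y,\ xy,\ x^2y,\ x^3y,\ \dots
\]
Apart from its first term, this is the powering construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP92}. Its character sums are linear in $y$, so square-root cancellation follows by counting roots. The added first term makes the digit set a complete residue system. For $d=1$ the digits are just
\[
x+py+p^2[xy]_p+p^3[x^2y]_p+\dots+p^{k-1}[x^{k-2}y]_p\quad\text{reduced modulo }N,
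\]
where $0\le x,y<p$ and $[\,\cdot\,]_p$ is the remainder modulo $p$. Since $N$ need not be a power of $p$, one value of $k$ serves at every level. The required estimate is proved in Sections \ref{sec:prelim} and \ref{sec:key}, and the Moran set is defined in Section \ref{sec:constr}.

The second concerns the passage to the infinite product. In \cite{LSX26}, the decay is proved by locating the frequency among the scales $P_n$ and analysing three consecutive masks, and completeness requires a separate tail estimate. The two properties also have separate lemmas in \cite{FWZ26}. We instead compare every tail of the product with the Fourier transform of one fixed B-spline. The resulting inequality, Lemma \ref{lem:tel}, gives the decay in Section \ref{sec:salem} and the tail bound in Section \ref{sec:spec}. Telescoping comparisons of this kind are familiar from random Cantor constructions \cite{LP09} and from the theory of subdivision schemes \cite{DL95}.

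\subsection{Disclosure of AI use}
The argument and the text of this note were produced by an AI language model.

\section{Preliminaries on small bias}\label{sec:prelim}

Let $Q_N=\{0,1,\dots,N-1\}$. For an integer vector $v$, let $[v]_N$ be the vector of the remainders of its coordinates modulo $N$. In every dimension $m$, the {\bf Dirichlet mask} is
\[
\Dir_N(\theta)=\frac1{N^m}\sum_{v\in Q_N^m}e(\theta\cdot v)=\prod_{i=1}^m\Dir_N(\theta_i),\qquad\theta\in\R^m.
\]
If $\|t\|$ denotes the distance from $t\in\R$ to $\Z$, then summing the geometric series gives
\begin{equation}\label{eq:Dbound}
|\Dir_N(t)|\le\min\Big\{1,\frac1{2N\|t\|}\Big\}.
\end{equation}

\begin{definition}[cf.\ \cite{NN93}]
For a map $X$ from a finite set $\Omega$ to $\Z^m$, put
\[
\wh X(\theta)=\frac1{\#\Omega}\sum_{\omega\in\Omega}e(\theta\cdot X(\omega)),\qquad\theta\in\R^m.
\]
We say that $X$ is {\bf $\varepsilon$-biased modulo $N$} if $|\wh X(\kappa/N)|\le\varepsilon$ for all $\kappa\in\Z^m\setminus N\Z^m$.
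\end{definition}

\subsection{From rational to real frequencies}
The next lemma is the classical completion method \cite[Section 12.2]{IK04}, which is also used in \cite{LSX26}.

\begin{lemma}\label{lem:complete}
If $N\ge2$ and $X:\Omega\to Q_N^m$ is $\varepsilon$-biased modulo $N$, then
\[
|\wh X(\theta)-\Dir_N(\theta)|\le\varepsilon\,(3+\log N)^m\qquad\text{for all }\theta\in\R^m.
\]
\end{lemma}

\begin{proof}
For $v\in Q_N^m$, orthogonality of the characters of $(\Z/N\Z)^m$ gives
\[
e(\theta\cdot v)=\sum_{\kappa\in Q_N^m}\Dir_N(\theta-\kappa/N)\,e(\kappa\cdot v/N).
\]
Put $v=X(\omega)$ and average over $\omega$. The term $\kappa=0$ contributes $\Dir_N(\theta)$, and the others contribute at most $\varepsilon\prod_{i=1}^m\sum_{a\in Q_N}|\Dir_N(\theta_i-a/N)|$ in modulus. For each integer $j\ge0$, at most two values of $a\in Q_N$ satisfy $j\le N\|\theta_i-a/N\|<j+1$. By \eqref{eq:Dbound}, each sum over $a$ is therefore at most $2+\sum_{1\le j\le N/2}1/j\le3+\log N$.
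\end{proof}

\subsection{The powering construction}
Let $p$ be a prime and let $F$ be the field with $p^d$ elements. Fix a basis of $F$ over $\F_p$; to be definite, take the power basis defined by the lexicographically first monic irreducible polynomial of degree $d$. Taking coordinates identifies $F$ with $Q_p^d\subset\Z^d$. For $x,y\in F$, form the field elements
\begin{equation}\label{eq:z}
z_0=x,\qquad z_j=x^{j-1}y\quad(j\ge1),
\end{equation}
where $x^0=1$, and regard them as vectors in $Q_p^d$.

\begin{lemma}[cf.\ \cite{AGHP92}]\label{lem:power}
For $J\ge2$, the map $Z=(z_0,\dots,z_{J-1}):F^2\to Q_p^{Jd}$ is $Jp^{-d}$-biased modulo $p$.
\end{lemma}

\begin{proof}
Fix a nonzero $\F_p$-linear functional $\ell$ on $F$. The functionals $z\mapsto\ell(az)$, $a\in F$, are distinct, so they exhaust all $p^d$ linear functionals. Hence, for $\kappa\in\Z^{Jd}\setminus p\Z^{Jd}$, there are $a_0,\dots,a_{J-1}\in F$, not all zero, such that
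\[
\kappa\cdot Z(x,y)\equiv\ell\big(a_0x+yR(x)\big)\pmod p,\qquad R(x)=\sum_{j=1}^{J-1}a_jx^{j-1}.
\]
The average of $e(\ell(ay)/p)$ over $y\in F$ is zero unless $a=0$. Thus
\[
\wh Z(\kappa/p)=p^{-d}\sum_{x\in F:\,R(x)=0}e\big(\ell(a_0x)/p\big).
\]
If $R$ is not the zero polynomial, this sum has fewer than $J$ terms. Otherwise $a_0\ne0$ and $x$ runs over all of $F$, so the sum vanishes.
\end{proof}

\section{The key mask estimate on $\R^d$}\label{sec:key}

Let $H\ge1$ and $k\ge2$ be integers, let $p$ be an odd prime, and let $N$ be a positive integer with
\begin{equation}\label{eq:Ncond}
p^2\mid N,\qquad N\le p^{k-d}.
\end{equation}
Cut the sequence \eqref{eq:z} into blocks of length $k$ and read the first $H$ blocks in base $p$. That is, define integer vectors
\[
T_h=\sum_{j=0}^{k-1}p^jz_{hk+j}\quad(0\le h<H),\qquad T_H=0.
\]
The digits are
\begin{equation}\label{eq:digits}
b(x,y)=\sum_{h=0}^{H-1}[T_h-T_{h+1}]_N,\qquad\B=\{b(x,y):x,y\in F\}.
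\end{equation}
The $H$ summands will behave like independent uniform points of $Q_N^d$, while their sum telescopes modulo $N$.

\begin{theorem}\label{thm:key}
The set $\B$ lies in $[0,H(N-1)]^d$ and has the following properties.
\begin{enumerate}
\item It is a complete residue system modulo $p^2\Z^d$. In particular, $\#\B=p^{2d}$.
\item With $A=Hd(k+1)$ and a constant $C$ depending only on $d,H,k$,
\[
\sup_{\xi\in\R^d}\big|\Mask_\B(\xi)-\Dir_N(\xi)^H\big|\le Cp^{-d}(\log p)^A.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The inclusion is clear from \eqref{eq:digits}.

(1). Since $p^2\mid N$, we have $b(x,y)\equiv T_0\equiv z_0+pz_1\pmod{p^2}$. As $(z_0,z_1)=(x,y)$, the vector $z_0+pz_1$ takes each value in $Q_{p^2}^d$ exactly once.

(2). Let $T=(T_0,\dots,T_{H-1})$, and let $Z$ be as in Lemma \ref{lem:power} with $J=Hk$. Given $\theta=(\theta_0,\dots,\theta_{H-1})\in(\R^d)^H$, define $\theta'\in(\R^d)^{Hk}$ by $\theta'_{hk+j}=p^j\theta_h$ for $0\le j<k$. Then $\theta\cdot T=\theta'\cdot Z$, and $\Dir_{p^k}(\theta)=\Dir_p(\theta')$ by base-$p$ expansion. Lemmas \ref{lem:complete} and \ref{lem:power} therefore give
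\[
|\wh T(\theta)-\Dir_{p^k}(\theta)|\le\varepsilon:=Hk\,p^{-d}(3+\log p)^{Hkd}.
\]
If $\kappa\in\Z^{Hd}\setminus N\Z^{Hd}$, then some coordinate of $\kappa/N$ is at distance at least $1/N$ from $\Z$. By \eqref{eq:Dbound} and \eqref{eq:Ncond}, $|\Dir_{p^k}(\kappa/N)|\le N/p^k\le p^{-d}\le\varepsilon$. Hence $T$ is $2\varepsilon$-biased modulo $N$.

The map $U=([T_h-T_{h+1}]_N)_{0\le h<H}$ is obtained from $T$ modulo $N$ by a triangular automorphism of $(\Z/N\Z)^{Hd}$. An automorphism permutes the nontrivial characters, so $U$ is also $2\varepsilon$-biased modulo $N$. Apply Lemma \ref{lem:complete} to $U$ at the point $(\xi,\dots,\xi)$. Since $b$ is injective, $\wh U(\xi,\dots,\xi)=\Mask_\B(\xi)$, and we obtain
\[
\big|\Mask_\B(\xi)-\Dir_N(\xi)^H\big|\le2\varepsilon\,(3+\log N)^{Hd}.
\]
The bound $\log N\le k\log p$ completes the proof.
\end{proof}

\section{Construction of the Moran sets in $\R^d$}\label{sec:constr}

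Fix $0<s\le d$ and an integer $H\ge s/2$, for example $H=d$. Put $k=\lceil2d/s\rceil+d+2$. From now on, $C$ denotes constants depending only on $s,d,H$. Starting from $P_0=1$, let $p_n$ be the least prime greater than $2^{P_{n-1}}$, and set
\[
N_n=2p_n^2\big\lceil p_n^{2d/s-2}\big\rceil,\qquad P_n=P_{n-1}N_n.
\]
Each $p_n$ is odd. Since $2d/s\ge2$,
\begin{equation}\label{eq:Nsize}
2p_n^{2d/s}\le N_n\le4p_n^{2d/s}\le p_n^{k-d},
\end{equation}
so \eqref{eq:Ncond} holds for $(p,N)=(p_n,N_n)$. Let $\B_n$ be the corresponding digit set \eqref{eq:digits}, and let $K$ and $\mu$ be the Moran set and measure generated by the pairs $(N_n,\B_n)$.

Write $|\cdot|_\infty$ for the maximum norm, and define
\[
L_n=\frac{N_n}{p_n^2}\Big\{\kappa\in\Z^d:|\kappa|_\infty\le\frac{p_n^2-1}2\Big\},\qquad
\Lambda_n=L_1+P_1L_2+\dots+P_{n-1}L_n.
\]
The sets $\Lambda_n$ increase, because $0\in L_n$. Theorem \ref{thm:main} is contained in the following statement.

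\begin{theorem}\label{thm:detail}
The set $K\subset[0,H]^d$ and the measure $\mu$ have these properties.
\begin{enumerate}
\item For each $0<\alpha<s/2$, the function $(1+|\xi|)^\alpha\,\wh\mu(\xi)$ is bounded on $\R^d$.
\item $\dim_F\mu=\dim_FK=\dim_HK=s$, and $K$ has Lebesgue measure zero.
\item $\Lambda=\bigcup_{n\ge1}\Lambda_n$ is a spectrum for $\mu$.
\end{enumerate}
\end{theorem}

\section{Proof of the Salem property}\label{sec:salem}

Let $\eta_n=\sup_{\R^d}|\Mask_{\B_n}-\Dir_{N_n}^H|$. By \eqref{eq:Nsize} and the choice of $p_n$, we have $p_n\le P_n\le4p_n^{2d/s}\log_2p_n$. Theorem \ref{thm:key}(2) therefore gives
\begin{equation}\label{eq:eta}
\eta_n\le CP_n^{-s/2}(\log P_n)^{A+d}.
\end{equation}
Since $P_n\ge2^n$, it follows that
\begin{equation}\label{eq:sum}
\sum_{n=1}^\infty\eta_nP_n^\alpha<\infty\qquad(0\le\alpha<s/2).
\end{equation}

We compare the tails of the product for $\wh\mu$ with the Fourier transform of a B-spline. Put
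\[
\tau_n(\xi)=\prod_{j>n}\Mask_{\B_j}(\xi/P_j),\qquad
\Phi(\xi)=\Big(\int_{[0,1]^d}e(\xi\cdot t)\,dt\Big)^H.
\]
Then $\tau_0=\wh\mu$, and
\begin{equation}\label{eq:Phi}
|\Phi(\xi)|=\prod_{i=1}^d\Big|\frac{\sin\pi\xi_i}{\pi\xi_i}\Big|^H\le\min\{1,|\xi|_\infty^{-H}\}\le|\xi|_\infty^{-\alpha}\qquad(0\le\alpha\le H).
\end{equation}

\begin{lemma}\label{lem:tel}
For all $n\ge0$ and $\xi\in\R^d$,
\[
|\tau_n(\xi)-\Phi(\xi/P_n)|\le\sum_{j>n}\eta_j\,|\Phi(\xi/P_j)|.
\]
\end{lemma}

\begin{proof}
Cutting $[0,1]^d$ into $N_j^d$ equal cubes shows that
\[
\Phi(\xi/P_{j-1})=\Dir_{N_j}(\xi/P_j)^H\,\Phi(\xi/P_j).
\]
Hence the differences $E_j=\tau_j(\xi)-\Phi(\xi/P_j)$ satisfy
\[
E_{j-1}=\Mask_{\B_j}(\xi/P_j)\,E_j+\big(\Mask_{\B_j}-\Dir_{N_j}^H\big)(\xi/P_j)\,\Phi(\xi/P_j),
\]
and so $|E_{j-1}|\le|E_j|+\eta_j|\Phi(\xi/P_j)|$. By \eqref{eq:tail}, $\tau_j$ is the Fourier transform of a probability measure on $[0,H/P_j]^d$. Thus $\tau_j(\xi)$ and $\Phi(\xi/P_j)$ both tend to $1$, and $E_j\to0$. Summing over $j>n$ proves the lemma.
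\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detail} (1), (2)]
Let $0<\alpha<s/2$ and $\xi\ne0$. Lemma \ref{lem:tel} with $n=0$ and \eqref{eq:Phi} give
\begin{equation}\label{eq:decay}
|\wh\mu(\xi)|\le|\xi|_\infty^{-\alpha}\Big(1+\sum_{j=1}^\infty\eta_jP_j^\alpha\Big).
\end{equation}
Together with \eqref{eq:sum} and $|\wh\mu|\le1$, this proves (1). In particular, $\dim_F\mu\ge s$.

By \eqref{eq:Nsize}, $\#\B_j=p_j^{2d}\le(N_j/2)^s$. By \eqref{eq:tail}, $K$ is therefore covered by at most $2^{-ns}P_n^s$ cubes of side $H/P_n$, for every $n$. Hence the $s$-dimensional Hausdorff measure of $K$ is zero. So $\dim_HK\le s$, and $K$ is Lebesgue null even when $s=d$. Finally, \eqref{eq:FH} gives $s\le\dim_F\mu\le\dim_FK\le\dim_HK\le s$.
\end{proof}

\begin{rem}
The decay is in fact within a power of a logarithm of $|\xi|^{-s/2}$. For $0<\delta<s/2$, \eqref{eq:eta} gives $\eta_jP_j^{s/2-\delta}\le C\delta^{-A-d-1}/\log P_j$, and $\sum_j1/\log P_j$ converges because $P_j>2^{P_{j-1}}$. Taking $\alpha=s/2-\delta$ and $\delta=1/\log|\xi|_\infty$ in \eqref{eq:decay}, we obtain
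\[
|\wh\mu(\xi)|\le C|\xi|^{-s/2}(\log|\xi|)^{A+d+1}\qquad\text{for all large }|\xi|.
\]
\end{rem}

\section{Proof of the spectral property}\label{sec:spec}

Let $\nu_n$ be the convolution of the uniform probability measures on $\B_1/P_1,\dots,\B_n/P_n$. Then $\wh\mu=\wh{\nu_n}\,\tau_n$, and $\wh{\nu_n}\to\wh\mu$ pointwise.

\begin{proof}[Proof of Theorem \ref{thm:detail} (3)]
We begin with orthogonality. Let $\lambda=\sum_{j\le n}P_{j-1}l_j$ and $\lambda'=\sum_{j\le n}P_{j-1}l_j'$, where $l_j,l_j'\in L_j$, and suppose that the two sequences first differ at the index $j$. Then
\[
\frac{\lambda-\lambda'}{P_j}\in\frac{l_j-l_j'}{N_j}+\Z^d=\frac{\kappa}{p_j^2}+\Z^d
\qquad\text{for some }\kappa\in\Z^d\setminus p_j^2\Z^d.
\]
The mask $\Mask_{\B_j}$ vanishes at such a point, by Theorem \ref{thm:key}(1). Thus $\wh{\nu_n}(\lambda-\lambda')=\wh\mu(\lambda-\lambda')=0$. In particular $\lambda\ne\lambda'$, and the exponentials with frequencies in $\Lambda$ are orthonormal in $L^2(\mu)$.

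Those with frequencies in $\Lambda_n$ are also orthonormal in $L^2(\nu_n)$. There are $\prod_{j\le n}\#\B_j$ of them, and $\nu_n$ has at most that many atoms, so they form a basis. Fix $\xi\in\R^d$. Parseval's identity in $L^2(\nu_n)$ and Bessel's inequality in $L^2(\mu)$, applied to $x\mapsto e(\xi\cdot x)$, give
\begin{equation}\label{eq:parseval}
\sum_{\lambda\in\Lambda_n}|\wh{\nu_n}(\xi+\lambda)|^2=1,\qquad
\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2\le1.
\end{equation}

We show that the second sum equals $1$. Every $\lambda\in\Lambda_n$ satisfies
\[
|\lambda|_\infty\le\sum_{j\le n}P_{j-1}\frac{N_j-1}2<\frac{P_n}2.
\]
So, for all large $n$, the points $(\xi+\lambda)/P_n$ with $\lambda\in\Lambda_n$ lie in $[-3/4,3/4]^d$. By \eqref{eq:Phi}, $|\Phi|\ge2c$ on this cube for some $c>0$. By \eqref{eq:sum}, $\sum_{j>n}\eta_j\le c$ for all large $n$. For such $n$, Lemma \ref{lem:tel} gives $|\tau_n(\xi+\lambda)|\ge c$, and hence
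\[
|\wh{\nu_n}(\xi+\lambda)|^2\le c^{-2}\,|\wh\mu(\xi+\lambda)|^2\qquad(\lambda\in\Lambda_n).
\]
The right-hand side is summable over $\Lambda$ by \eqref{eq:parseval}. Letting $n\to\infty$ in the first sum of \eqref{eq:parseval}, we conclude by dominated convergence that $\sum_{\lambda\in\Lambda}|\wh\mu(\xi+\lambda)|^2=1$.

Equality in Bessel's inequality means that $x\mapsto e(\xi\cdot x)$ belongs to the closed span of $\{e^{2\pi i\lambda\cdot x}:\lambda\in\Lambda\}$ in $L^2(\mu)$. This holds for every $\xi\in\R^d$. By the Stone--Weierstrass theorem, these functions span a dense subspace of $C(K)$, and hence of $L^2(\mu)$. Therefore $\Lambda$ is a spectrum for $\mu$.
\end{proof}

\end{document}
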